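\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Xb}{\overline{\mathbb{X}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
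\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Gl}{\mathrm{GL}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Torsion in the cohomology of Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the smooth compactifications of the Deligne--Lusztig varieties of any finite reductive group have torsion-free $\ell$-adic cohomology, provided that $\ell$ exceeds a bound which depends only on the Weyl group. The same holds for the intersection cohomology of their closures in the flag variety. For the smooth compactifications attached to $\Gl_n(q)$, no bound is needed. The open varieties behave differently. In a stable range, their mod $\ell$ homology is that of the loop space of the $\ell$-completed classifying space of the finite group. It follows that the varieties in the geometric version of Brou\'e's conjecture do have torsion in general.
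\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=\bG^F$ be a finite reductive group in characteristic $p$, with Weyl group $W$, and let $\ell\neq p$ be a prime. Deligne and Lusztig \cite{DL} attached to each $w\in W$ a variety $\X(w)$ on which $G$ acts. The individual cohomology groups of $\X(w)$ are rarely known. On the other hand, Lusztig \cite{Lu1} computed in every degree the intersection cohomology of the closure $\overline{\X(w)}$, with coefficients of characteristic zero. This is the basis of his classification of the unipotent characters. It also gives the cohomology of the smooth compactifications $\Xb(\bw)$, where $\bw$ is a word in the simple reflections.

To use such a computation in modular representation theory, one has to control the torsion in the cohomology over $\Z_\ell$. This is a recurring difficulty in the work on Brou\'e's conjecture and on decomposition numbers, see for instance \cite{CDR}. Torsion-freeness was proved by Dudas \cite{Du} for Coxeter varieties, when the order of $q$ modulo $\ell$ is the Coxeter number. Ghazizadeh \cite{Gh} proved it for the varieties $\X_{n,d}$ of $\Gl_n(q)$, when this order is larger than $d$, $n-d+1$ and $6$. In both cases the Sylow $\ell$-subgroups of $G$ are cyclic.

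Our main result applies to every group and every word, and it makes no assumption on the order of $q$ modulo $\ell$ (see \ref{main}).

\begin{thmA}
For each Weyl group $W$ there is an integer $\ell_0(W)$ with the following property. Let $G$ be a finite reductive group with Weyl group $W$ and let $\ell\geq\ell_0(W)$, $\ell\ne p$. Then
\[
\h^\bullet(\Xb(\bw),\Z_\ell)\qquad\text{and}\qquad \IH^\bullet(\overline{\X(w)},\Z_\ell)
\]
are torsion-free for every word $\bw$ and every $w\in W$.
\end{thmA}

Hence Lusztig's formula remains true modulo $\ell$, degree by degree (see \ref{lusztig}). By a theorem of Gabber \cite{Ga}, a given smooth projective variety has no $\ell$-torsion for almost all $\ell$. That theorem says nothing about the primes dividing $|G|$. The content of Theorem A is that the bound does not depend on $q$ or on $\bw$, so that these primes are covered.

We do not obtain an explicit value for $\ell_0(W)$. The proof excludes the primes for which the $\ell$-canonical basis differs from the Kazhdan--Lusztig basis, and such primes can be exponentially large in the rank \cite{Wi}. For general linear groups we can treat all primes (see \ref{gl}). For the other groups we leave the small primes open.

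\begin{thmB}
Let $G=\Gl_n(q)$ and let $\ell\neq p$ be arbitrary. For every word $\bw$, the complex $\RG(\Xb(\bw),\Z_\ell)$ is a direct sum of shifts of direct summands of the permutation modules $\Z_\ell[G/P]$, where $P$ runs over the parabolic subgroups of $G$. In particular its cohomology is torsion-free.
\end{thmB}

One might expect the results of \cite{Du,Gh} to extend to the open varieties as well. They do not, and the torsion has a topological origin. Let $\Y_\ell(\bw)$ be the quotient of the usual covering $\Y(\bw)$ of $\X(\bw)$ by the $\ell'$-part of the finite torus. Let $BG^\wedge_\ell$ be the $\ell$-completed classifying space of $G$. We prove the following (see \ref{loop}).

\begin{thmC}
Let $G$ be any finite reductive group and let $\ell\neq p$ be arbitrary. Assume that $\bw$ is a concatenation of $m$ words, each of which contains every simple reflection. Then
\[
\h_i(\Y_\ell(\bw),\F_\ell)\simeq \h_i(\Omega(BG^\wedge_\ell),\F_\ell)\qquad\text{for all } i<m.
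\]
\end{thmC}

For example, let $q$ have order $d\geq2$ modulo $\ell$. Then the variety which occurs in Brou\'e's conjecture for the principal block of $\Gl_{dm}(q)$ has $\ell$-torsion as soon as $m\geq 2d-1$ (see \ref{broue}).

The proof of Theorem A is by induction on the rank. As in \cite{Du,Gh}, Harish-Chandra restriction shows that a composition factor $M$ of the torsion is cuspidal. We then use a second cuspidality. The multiplicity of $M$ in the torsion defines a trace on the Hecke algebra, and this trace vanishes on the proper parabolic subalgebras. Each of the two conditions forces a set of two-sided cells to be stable under multiplication by $w_0$. A vanishing theorem puts one of these sets above the other, which leaves a single cell. The hard Lefschetz theorem rules out that cell.

The functor from the Hecke category to complexes of $G$-modules is taken from \cite{Lu1,BDR}. We rely on the projective modules constructed from tilting sheaves by Eteve \cite{Et} and Zhu \cite{Zh}. The proof of Theorem C uses Benson's squeezed resolutions \cite{Be}. With coefficients of characteristic zero, the varieties of Theorem B were studied by Orlik \cite{Or}.

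\section{Preliminaries}

\subsection{Finite reductive groups and Deligne--Lusztig varieties}

Let $\bG$ be a connected reductive group over $\overline{\F}_p$. Let $F$ be an endomorphism of $\bG$, a power of which is a Frobenius endomorphism, and put $G=\bG^F$. We fix an $\ell$-modular system $(K,\cO,k)$, with $K$ finite over $\Q_\ell$ and large enough for $G$. The letter $\Lambda$ denotes $\cO$ or $k$. Torsion-freeness over $\Z_\ell$ and over $\cO$ are equivalent.

Let $\bB=\bT\bU$ be an $F$-stable Borel subgroup, with $\bT$ an $F$-stable maximal torus. Let $(W,S)$ be the Weyl group, $l$ its length function and $w_0$ its longest element. We write $\phi$ for the automorphism of $(W,S)$ induced by $F$, and $\cB=\bG/\bB$ for the flag variety. The variety $\X(w)$ consists of the $B\in\cB$ such that $(B,F(B))$ has relative position $w$.

For a word $\bw=(s_1,\dots,s_r)$ in $S$, let $\Xb(\bw)$ be the variety of sequences $(B_0,\dots,B_r)$ in $\cB$ such that $B_r=F(B_0)$ and each $(B_{j-1},B_j)$ has relative position $1$ or $s_j$. It is smooth and projective of dimension $r$. The open subvariety on which every relative position is $s_j$ is denoted by $\X(\bw)$. It has the Galois covering
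\[
\Y(\bw)=\{(g_0\bU,\dots,g_r\bU)\mid g_{j-1}^{-1}g_j\in\bU\dot s_j\bU,\ g_r\bU=F(g_0)\bU\}
\]
with group $\bT^{wF}$, where $w=s_1\cdots s_r$. We write $\Y_\ell(\bw)$ for the quotient of $\Y(\bw)$ by the $\ell'$-part of $\bT^{wF}$, and $\Y_\ell(w)$ if $\bw$ is a reduced word for $w$. The stabilizers in $G$ of the points of $\Y(\bw)$ are $p$-groups, so $\RG_c(\Y_\ell(\bw),\Lambda)$ is a perfect complex of $\Lambda G$-modules. See \cite{DL,BR,DMR} for these facts.

\subsection{Cohomology of Deligne--Lusztig varieties}

Let $\cD(\Lambda)$ be the bounded constructible $\bG$-equivariant derived category of $\cB\times\cB$, with its convolution product $*$. We also view its objects as $\bB\times\bB$-equivariant complexes on $\bG$, or as $\bB$-equivariant complexes on $\cB$. The perverse $t$-structure is the one coming from the last description. If $j_w$ is the inclusion of the orbit indexed by $w$, we put $\Delta_w=j_{w!}\Lambda[l(w)]$ and $\nabla_w=j_{w*}\Lambda[l(w)]$. The simple perverse objects of $\cD(k)$ are denoted by $\IC_w$. Recall that $\Delta_x*\Delta_y\simeq\Delta_{xy}$ when the lengths add, and that $\nabla_{w^{-1}}$ is inverse to $\Delta_w$. Over $k$, convolution with $\Delta_w$ on either side is left $t$-exact, and convolution with $\nabla_w$ is right $t$-exact.

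Let $\gamma:\cB\to\cB\times\cB$ be the map $B\mapsto(B,F(B))$. We consider the functor
\[
\ch:\cD(\Lambda)\longrightarrow D^b(\Lambda G\text{-}\mathsf{mod}),\qquad \ch(A)=\RG(\cB,\gamma^*A).
\]
It commutes with $k\otimes^L_\cO-$. Since the Lang map is \'etale, $\gamma$ induces a smooth map from $\cB$ to the stack $\bG\backslash(\cB\times\cB)$. Therefore $\ch$ commutes with duality, and $\ch(\IC_w)$ computes the intersection cohomology of $\overline{\X(w)}$, centred in degree $0$. For $s\in S$, let $\cE_s$ be the constant sheaf on the closure of the orbit $s$, shifted by $1$. Proper base change gives
\begin{equation}\label{eq:ch}
\begin{aligned}
\ch(\cE_{s_1}*\dots*\cE_{s_r})&\simeq\RG(\Xb(\bw),\Lambda)[r],\\
\ch(\Delta_{s_1}*\dots*\Delta_{s_r})&\simeq\RG_c(\X(\bw),\Lambda)[r].
\end{aligned}
\end{equation}

A class $\eta\in\h^j_{\bG}(\cB,\Lambda)$ acts in two ways. First, it acts by cup product on $\h^\bullet(\ch A)$, naturally in $A$ and commuting with $G$. Second, $A*A'$ is a direct image from $\cB\times\cB\times\cB$, and the pullback of $\eta$ from the middle factor gives a morphism $\eta_{\mathrm{mid}}:A*A'\to A*A'[j]$.

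\begin{lemma}\label{rotation}
There is an isomorphism $\ch(A*A')\simeq\ch(A'*F_*A)$ which transforms $\ch(\eta_{\mathrm{mid}})$ into the cup product with $\eta$.
\end{lemma}

\begin{proof}
The left-hand side is the cohomology of $\cB\times\cB$ with coefficients in the complex $A_{(B_0,B_1)}\otimes A'_{(B_1,F(B_0))}$. The map $(B_0,B_1)\mapsto(B_1,F(B_0))$ is a $G$-equivariant universal homeomorphism. Since $F^*F_*A\simeq A$, it pulls back the corresponding complex for $A'*F_*A$ to this one. It sends the middle flag $B_1$ to the first flag.
\end{proof}

\subsection{Cells and traces}

Let $\cH$ be the Hecke algebra of $W$ over $\Z[v,v^{-1}]$. Its Kazhdan--Lusztig basis is
\[
b_w=v^{-l(w)}\sum_y P_{y,w}(v^2)T_y ,
\]
and we write $b_xb_y=\sum_z h_{x,y,z}b_z$. The symbol $\leq$ always denotes the two-sided cell preorder. It is oriented so that $h_{x,y,z}\neq0$ implies $x\leq z$ and $y\leq z$. We recall the following facts from \cite[Chapter 5]{Lu1} and \cite{Lu2}.

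\begin{itemize}
\item Lusztig's function $a(z)=\max_{x,y}\deg h_{x,y,z}$ is constant on two-sided cells, and $c<c'$ implies $a(c)<a(c')$. The maximum is attained for some $x,y$ in the cell of $z$.
\item The map $c\mapsto c^*=cw_0$ is an order-reversing involution of the set of two-sided cells.
\item Let $\Irr(c)$ be the set of $E\in\Irr W$ which occur in the subquotient of $\cH$ with basis $(b_w)_{w\in c}$. These sets partition $\Irr W$, and $\Irr(c^*)=\Irr(c)\otimes\mathrm{sgn}$. If $E\in\Irr(c)$ and $b_w$ does not act by zero on $E$, then $w\leq c$.
\end{itemize}

We put $\kappa(c)=a(c)-a(c^*)$. Then
\begin{equation}\label{eq:kappa}
\kappa(c^*)=-\kappa(c),\qquad\text{and}\qquad c<c'\ \Longrightarrow\ \kappa(c)<\kappa(c').
\end{equation}

A \emph{$\phi$-trace} on $\cH$ is a linear form $\tau$ such that $\tau(hh')=\tau(h'\phi(h))$. For each $\phi$-stable $E\in\Irr W$, choose an extension of $E$ to $W\rtimes\langle\phi\rangle$. It deforms to a representation of $\cH\rtimes\langle\phi\rangle$ and gives a $\phi$-trace $\chi_E$. Over an algebraic closure of $\Q(v)$, every $\phi$-trace can be written uniquely as $\tau=\sum_E m_E\chi_E$. We define
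\[
\supp\tau=\{c\mid m_E\neq0\text{ for some }E\in\Irr(c)\}.
\]
We call $\tau$ \emph{cuspidal} if it vanishes on the parabolic subalgebra $\cH_J$ for every $\phi$-stable $J\subsetneq S$. We use the same definitions at $v=1$, where $\phi$-traces are the $\phi$-class functions on $W$.

\begin{lemma}\label{traces}
Let $\tau$ be a $\phi$-trace on $\cH$ or on $\Z W$.
\begin{enumerate}
\item[(i)] If $\tau(b_w)\neq0$, then $w\leq c$ for some $c\in\supp\tau$.
\item[(ii)] If $c$ is maximal in $\supp\tau$, then $\tau(b_w)\neq0$ for some $w\in c$.
\item[(iii)] If $\tau$ is cuspidal, then $\supp\tau$ is stable under $c\mapsto c^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. In (ii), only the $E\in\Irr(c)$ contribute to $\tau(b_w)$ for $w\in c$. After extension of scalars, the span of these $b_w$ maps onto $\prod_{E\in\Irr(c)}\End(E)$. So the corresponding $\chi_E$ remain linearly independent on this span.

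We prove (iii). Restriction to parabolic subalgebras is compatible with Tits' deformation theorem. Hence the function $f=\sum_E m_E\cdot(\chi_E|_{v=1})$ on $W$ vanishes on $W_J$ for every $\phi$-stable $J\subsetneq S$. Suppose that $w\phi$ fixes a non-zero vector $u$ of the reflection representation. After conjugating, we may assume that $u$ is dominant. Then $\phi(u)$ is dominant and $W$-conjugate to $u$, so it is equal to $u$. Thus $w$ lies in the stabilizer of $u$, which is a proper $\phi$-stable standard parabolic subgroup, and $f(w)=0$. If on the contrary the orthogonal map $w\phi$ has no non-zero fixed vector, its determinant is $(-1)^{|S|}$. Therefore $\mathrm{sgn}$ is constant on the set where $f\neq0$, and $f\cdot\mathrm{sgn}=\pm f$.
\end{proof}

\subsection{Parity complexes and large primes}

The \emph{parity complexes} in $\cD(\cO)$ are the direct sums of shifts of direct summands of the products $\cE_{s_1}*\dots*\cE_{s_r}$. By \cite{JMW}, their split Grothendieck ring is $\cH$. Up to shift, the indecomposable ones are objects $\cE_w$ indexed by $w\in W$. We have $F_*\cE_w\simeq\cE_{\phi(w)}$.

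\begin{dfn}
The prime $\ell$ is \emph{large} for $\bG$ if the following conditions hold for $\bG$ and for its standard Levi subgroups.
\begin{enumerate}
\item[(L1)] For every $w$, the class of $\cE_w$ is $b_w$.
\item[(L2)] Let $z\in W$ and $a=a(z)$. There are $x,y$ in the two-sided cell of $z$ and $\eta\in\h^{2a}_\bG(\cB,\cO)$ such that the identity of $\cE_z[a]$ factors through
$\eta_{\mathrm{mid}}:\cE_x*\cE_y\to\cE_x*\cE_y[2a]$.
\end{enumerate}
\end{dfn}

Under (L1), $\cE_w$ is the intersection complex over $\cO$, and $k\otimes^L\cE_w\simeq\IC_w$. In particular the product $\IC_x*\IC_y$ decomposes according to the polynomials $h_{x,y,z}$.

\begin{lemma}\label{large}
There is an integer $\ell_0(W)$, depending only on $W$, such that every prime $\ell\geq\ell_0(W)$ different from $p$ is large for $\bG$.
\end{lemma}

\begin{proof}
For $\ell>|W|$, equivariant cohomology identifies the monoidal category of parity complexes with the category of Soergel bimodules over $\cO$ (see \cite{So,JMW}). The Bott--Samelson bimodules and the morphisms between them are defined over $\Z[1/|W|]$ and do not depend on $p$. Over $\Q$, condition (L1) follows from the decomposition theorem on the complex flag variety \cite{BBD}. For (L2), choose $x,y$ in the cell of $z$ with $\deg h_{x,y,z}=a$, and let $\eta$ be the $a$-th power of an ample class. By the relative hard Lefschetz theorem \cite{BBD}, $\eta_{\mathrm{mid}}$ induces an isomorphism between the perverse cohomology sheaves of $\cE_x*\cE_y$ in degrees $-a$ and $a$. These contain $\cE_z$, so (L2) holds over $\Q$. Only finitely many morphisms of Bott--Samelson bimodules are involved in these statements. It is enough to exclude the primes which divide their denominators.
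\end{proof}

\subsection{Projective modules attached to tilting sheaves}

In this subsection and in \S\ref{factors} we replace $k$ by its algebraic closure. This does not change composition multiplicities.

Let $T_x$ be the indecomposable tilting object indexed by $x\in W$ in the category of $\bU$-equivariant perverse sheaves on $\cB$. Then $T_x*\Delta_{w_0}$ is the projective cover of $\IC_{xw_0}$ (see \cite{BBM}, and \cite{AR} for modular coefficients). Hence for $A\in\cD(k)$ we have
\begin{equation}\label{eq:ringel}
\dim\Hom(T_x,A[i])=[\,{}^p\h^i(A*\Delta_{w_0}):\IC_{xw_0}\,],
\end{equation}
where $\Hom$ is taken in the $\bU$-equivariant derived category. By reciprocity we also have $(T_x:\Delta_y)=[\nabla_{yw_0}:\IC_{xw_0}]$. Under (L1), the inversion formula of \cite{KL} shows that this number is $P_{y,x}(1)$.

Let $\mathfrak{H}$ be the quotient of $\bU\backslash\bG/\bU$ by $\bT$ acting by $F$-conjugation, and let $\mathfrak{q}:\mathfrak{H}\to\bB\backslash\bG/\bB$ be the natural map. The map $g\bB\mapsto g^{-1}F(g)$ from $\cB$ to $\bB\backslash\bG/\bB$ factors through $\mathfrak{H}$. So $\ch$ is also defined for complexes on $\mathfrak{H}$.

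\begin{thm}[Eteve \cite{Et}, Zhu \cite{Zh}]\label{tilting}
For each $x\in W$ there is a complex $\cT_x$ on $\mathfrak{H}$ with the following properties.
\begin{enumerate}
\item[(i)] The complex $Q_x=\ch(\cT_x)$ is a projective $kG$-module placed in degree $0$.
\item[(ii)] In the Grothendieck group of perfect complexes,
\[
[Q_x]=\sum_y(-1)^{l(y)}(T_x:\Delta_y)\,[\RG_c(\Y_\ell(y),k)].
\]
\item[(iii)] For $A\in\cD(k)$ we have $\RHom(\cT_x,\mathfrak{q}^*A)\simeq\RHom(T_x,A)$.
\end{enumerate}
\end{thm}

The complex $\cT_x$ is the direct image with proper support of the free monodromic tilting sheaf on $\bU\backslash\bG/\bU$, suitably shifted. It is shown in \cite{Et} that this direct image preserves standard and costandard objects, that $\ch$ sends the standard objects to the complexes $\RG_c(\Y_\ell(y),k)[l(y)]$, and that it sends tilting objects to projective modules. This gives (i) and (ii). Part (iii) follows by adjunction, because the direct image of the free monodromic tilting sheaf to $\bU\backslash\bG/\bB$ is $T_x$ \cite{BeR}.

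\section{Cohomology of the compactified varieties $\Xb(\bw)$}

\subsection{Statement of the main results}

\begin{thm}\label{main}
Assume that $\ell$ is large for $\bG$. Then $\h^\bullet(\ch A)$ is torsion-free for every parity complex $A\in\cD(\cO)$.
\end{thm}

Theorem A follows from this, by \ref{large} and \eqref{eq:ch}. Let $R_E$ be the almost character of $G$ attached to the chosen extension of $E$. Combining \ref{main} with \cite[Theorem 3.8]{Lu1} and the universal coefficient theorem, we obtain the mod $\ell$ cohomology.

\begin{cor}\label{lusztig}
Assume that $\ell$ is large for $\bG$. Then $\IH^i(\overline{\X(w)},k)$ is the reduction of the lattice $\IH^i(\overline{\X(w)},\cO)$. Its Brauer character is the restriction to the $\ell'$-elements of the coefficient of $v^i$ in
\[
(-1)^i\sum_{E}v^{l(w)}\chi_E(b_w)\,R_E .
\]
The same holds for $\h^i(\Xb(\bw),k)$, with $v^rb_{s_1}\cdots b_{s_r}$ in place of $v^{l(w)}b_w$.
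\end{cor}

The next two subsections prepare the proof of \ref{main}.

\subsection{Harish-Chandra restriction}

Let $J\subseteq S$ be $\phi$-stable. Let $\bP=\bL\bV$ be the corresponding standard parabolic subgroup, and put $\bB_\bL=\bB\cap\bL$. Harish-Chandra restriction is the exact functor of invariants under the $p$-group $V=\bV^F$. The following statement holds for every $\ell\neq p$.

\begin{prop}\label{HC}
Assume that $\h^\bullet(\Xb_\bL(\mathbf{u}),\cO)$ is torsion-free for every word $\mathbf{u}$ in $J$. Then $\h^\bullet(\Xb(\bw),\cO)^V$ is torsion-free for every word $\bw$ in $S$.
\end{prop}

\begin{proof}
By a \emph{Tate shift} of a complex we mean a shift $[-2e](-e)$ with $e\in\Z$. Put $C_s=\cE_s[-1]$ and $C_\bw=C_{s_1}*\dots*C_{s_r}$. We first show that $\RG(\Xb(\bw),\cO)^V$ is an iterated extension of Tate shifts of complexes $\RG(\Xb_\bL(\mathbf{u}),\cO)$.

Let ${}^JW$ be the set of $z\in W$ which have minimal length in $W_Jz$. The $\bP$-orbits on $\cB$ are the $\cB_z=\bP\dot z\bB/\bB$ with $z\in{}^JW$. Each of them is a bundle of affine spaces over $\bL/\bB_\bL$. For a $\bB_\bL$-equivariant complex $N$ on $\cB$, let $\rho_z(N)$ be the direct image with proper support of $N|_{\cB_z}$ to $\bL/\bB_\bL$.

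We have $N*C_s=\pi_s^*\pi_{s*}N$, where $\pi_s$ is the projective line bundle on $\cB$ attached to $s$. There are two cases.
\begin{itemize}
\item Suppose that $zs=tz$ with $t\in J$. Then the restriction of $\pi_s$ to $\cB_z$ is a base change of the map $\pi_t$ for $\bL$. Hence $\rho_z(N*C_s)\simeq \rho_z(N)*C_t$.
\item Otherwise $zs\in{}^JW$. One of $\cB_z$ and $\cB_{zs}$ maps isomorphically onto $\pi_s(\cB_z)$, and the other is an affine line bundle over it. These maps are compatible with the projections to $\bL/\bB_\bL$. Hence, up to a Tate shift, $\rho_z(N*C_s)$ is an extension of $\rho_z(N)$ and $\rho_{zs}(N)$.
\end{itemize}
For $x\in{}^JW$, let $\delta_x$ be the skyscraper sheaf at $\dot x\bB$. Then $\rho_z(\delta_x)$ is the unit object if $z=x$, and it is zero otherwise. By induction on $r$, each $\rho_z(\delta_x*C_\bw)$ is an iterated extension of Tate shifts of complexes $C_{\mathbf{u}}$, with $\mathbf{u}$ a word in $J$.

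Now filter $\ch(C_\bw)$ by the orbits $\cB_x$. Up to a Tate shift we may replace $\cB_x$ by $\bP/\bB_\bL=\bV\times\bL/\bB_\bL$. View $C_\bw$ as a complex on $\bG$. The coefficients are then its pullback by
\[
(u,g)\longmapsto \dot x^{-1}g^{-1}u^{-1}F(u)F(g)F(\dot x)=\dot x^{-1}u'g^{-1}F(g)F(\dot x),
\]
where $u\in\bV$, $g\in\bL$ and $u'=g^{-1}u^{-1}F(u)g$. By Lang's theorem, $(u,g)\mapsto(u',g)$ identifies $V\backslash\bV\times\bL$ with $\bV\times\bL$. We integrate first over $u'$. This shows that the $V$-invariants of the piece indexed by $x$ are a Tate shift of
$\ch_\bL\big(\rho_{\phi(x)}(\delta_x*C_\bw)\big)$. The claim follows.

All these constructions are compatible with a suitable power of $F$. Since $\Xb_\bL(\mathbf{u})$ is smooth and projective, the $i$-th cohomology group of each piece is pure of weight $i$ by Deligne's theorem. It is torsion-free by assumption. Consider an extension of two complexes with these two properties. The connecting maps vanish over $K$ because of the weights. They vanish over $\cO$ because their targets are torsion-free. So the extension has the same two properties, and the proposition follows.
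\end{proof}

\subsection{Composition factors of the intersection cohomology}\label{factors}

We need the Mackey filtration for the functor $\ch$, which is familiar from the theory of character sheaves.

\begin{lemma}\label{mackey}
Let $A\in\cD(k)$. Then $\RHom_{kG}(Q_x,\ch A)$ is an iterated extension of the complexes
\[
\RHom\big(T_x,\ \nabla_y*A*\nabla_{\phi(y)^{-1}}\big),\qquad y\in W .
\]
\end{lemma}

\begin{proof}
For a subgroup $\mathbb{H}$ of $\bG$, write $\bG/_F\mathbb{H}$ for the quotient stack of $\bG$ by $\mathbb{H}$ acting by $F$-conjugation. By Lang's theorem, $\bG/_F\bG$ is the classifying stack of $G$. The functor $\ch$ is the pullback to $\bG/_F\bB$, followed by the direct image along the proper map $\pi:\bG/_F\bB\to\bG/_F\bG$. We omit the pullbacks from the notation, so that
\[
\RHom_{kG}(Q_x,\ch A)\simeq\RHom(\cT_x,\pi^!\pi_*A).
\]

Put $\bU_y=\bU\cap\dot y\bU\dot y^{-1}$. By the Bruhat decomposition, the fibre product of $\pi$ with itself is stratified by the stacks $\bG/_F\bT\bU_y$. On this stratum the two projections are induced by $g\mapsto g$ and $g\mapsto\dot y^{-1}gF(\dot y)$. They are smooth of relative dimension $l(y)$. Let $A_y$ be the pullback of $A$ by the second map. By base change, our complex is an iterated extension of the complexes
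\[
\RHom_{\bG/_F\bT\bU_y}(\cT_x,A_y)[2l(y)].
\]

Both $\cT_x$ and $A_y$ are equivariant for the larger group $(\bU_y\times F(\bU_y))\rtimes\bT$. Here the unipotent factors act by left and right translation, and $\bT$ acts by $F$-conjugation. The quotient of this group by $\bT\bU_y$ is an affine space, so we may use it to compute $\RHom$. Moreover $\cT_x$ is equivariant for $(\bU\times\bU)\rtimes\bT$. By adjunction we may therefore replace $A_y$ by its $*$-average over $\bU/\bU_y\times\bU/F(\bU_y)$ and work on $\mathfrak{H}$. This average is $\mathfrak{q}^*(\nabla_y*A*\nabla_{\phi(y)^{-1}})[-2l(y)]$. We conclude by \ref{tilting}(iii).
\end{proof}

\begin{prop}\label{amplitude}
Assume \emph{(L1)}. Let $c$ be a two-sided cell and $w\in c$. Let $M$ be a composition factor of $\h^i(\ch\IC_w)$, and let $x\in W$ be such that $\Hom_{kG}(Q_x,M)\neq0$.
\begin{enumerate}
\item[(i)] We have $xw_0\geq c$.
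\item[(ii)] If $xw_0\in c$, then $|i|\leq a(c)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $Q_x$ is projective, $\RHom_{kG}(Q_x,\ch\IC_w)$ has non-zero cohomology in degree $i$. We have $\nabla_{\phi(y)^{-1}}*\Delta_{w_0}\simeq\Delta_{\phi(y)^{-1}w_0}$. So by \ref{mackey} and \eqref{eq:ringel}, there are $y,y'\in W$ such that $\IC_{xw_0}$ is a composition factor of
\[
{}^p\h^i(\nabla_y*\IC_w*\Delta_{y'}).
\]
By (L1), if we convolve $\IC_z$ with a simple perverse sheaf on either side, we only get shifts of $\IC_{z'}$ with $z'\geq z$. By d\'evissage, the same restriction on the constituents holds for the convolution with any object. This proves (i).

It also shows that the constituents in cells $c'>c$ can be ignored in (ii). By the definition of the $a$-function and d\'evissage, the convolution of $\IC_z$, $z\in c$, with a perverse sheaf has its constituents from $c$ in degrees $[-a(c),a(c)]$. For $\IC_w*\Delta_{y'}$, left $t$-exactness improves this to $[0,a(c)]$. For $\nabla_y*\IC_z$, right $t$-exactness improves it to $[-a(c),0]$. Adding the two intervals gives (ii).
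\end{proof}

\subsection{The induction}

We now prove \ref{main} by induction on $|S|$. If $S$ is empty, then $\cB$ is a point and there is nothing to prove. So we assume that the theorem holds for the proper $F$-stable standard Levi subgroups of $\bG$, and that it fails for $\bG$.

Choose a simple $kG$-module $M$ which is a composition factor of the torsion submodule of $\h^\bullet(\ch A)$ for some parity complex $A$. Let $P_M$ be its projective cover over $\cO G$. For any parity complex $A$ put
\[
t^i(A)=\Hom_{\cO G}\big(P_M,\h^i(\ch A)_{\mathrm{tors}}\big),\qquad
\tau(A)=\sum_i\mathrm{length}_\cO\big(t^i(A)\big)\,v^i .
\]
The function $\tau$ is additive on direct sums and compatible with shifts. So it defines a non-zero linear form on $\cH$. By \ref{rotation}, this form is a $\phi$-trace.

Let $\varpi$ be a uniformizer of $\cO$. Every composition factor of an $\cO G$-module of finite length occurs both in the kernel and in the cokernel of $\varpi$. The universal coefficient theorem therefore gives
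\begin{equation}\label{eq:uct}
t^i(\cE_w)\neq0\ \Longrightarrow\ M\text{ occurs in }\h^{i-1}(\ch\IC_w)\text{ and in }\h^{i}(\ch\IC_w).
\end{equation}

We attach to $M$ a second function, defined on $W$ by
\[
f(y)=(-1)^{l(y)}\sum_j(-1)^j\dim\Hom_{D^b(kG)}\big(\RG_c(\Y_\ell(y),k),M[j]\big).
\]
The virtual projective character of $\RG_c(\Y_\ell(y),\cO)$ is the sum of the Deligne--Lusztig characters $R_y(\theta)$, where $\theta$ runs over the characters of $\bT^{yF}$ of $\ell$-power order. It depends only on the $\phi$-conjugacy class of $y$. So $f$ is a $\phi$-trace on $\Z W$. By \ref{tilting} and (L1), at $v=1$ we have
\begin{equation}\label{eq:f}
f(b_x)=\dim\Hom_{kG}(Q_x,M).
\end{equation}
The function $f$ is non-zero. Indeed, by \cite[Th\'eor\`eme 9.3]{BR} the cohomology of the varieties $\X(w)$ lies in the unipotent blocks, and so does $M$. By \cite[Proposition 7.5]{DL}, the part of the regular character of $G$ in these blocks is a linear combination of the virtual characters above. Thus $\dim M$ is a linear combination of values of $f$.

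\bigskip
\noindent$\bullet$ \textbf{Step I. The traces $\tau$ and $f$ are cuspidal.}
\smallskip

Let $J\subsetneq S$ be $\phi$-stable, with Levi subgroup $\bL$. If $\bw$ is a word in $J$, then $\Xb(\bw)\simeq G\times_{\bP^F}\Xb_\bL(\bw)$. Its cohomology is torsion-free by induction. The products $b_{s_1}\cdots b_{s_r}$ for such words span $\cH_J$. So $\tau$ is cuspidal.

By \ref{HC} and induction, Harish-Chandra restriction to $\bL^F$ kills the torsion of $\h^\bullet(\ch A)$ for every parity complex $A$. Hence it kills $M$. For $y\in W_J$, the complex $\RG_c(\Y_\ell(y),k)$ is Harish-Chandra induced from $\bL^F$. By adjunction $f(y)=0$. So $f$ is cuspidal.

By \ref{traces}(iii), both $\supp\tau$ and $\supp f$ are stable under $c\mapsto c^*$.

\bigskip
\noindent$\bullet$ \textbf{Step II. Reduction to one cell.}
\smallskip

Choose $c\in\supp\tau$ with $\kappa(c)$ maximal. Since $c^*\in\supp\tau$, we have $\kappa(c)\geq0$. By \eqref{eq:kappa} and \ref{traces}(i),(ii),
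\begin{equation}\label{eq:apex}
t^\bullet(\cE_w)=0\ \text{ for all }w>c,\qquad t^\bullet(\cE_z)\neq0\ \text{ for some }z\in c.
\end{equation}
We fix such a $z$. By \eqref{eq:uct}, $M$ occurs in $\h^\bullet(\ch\IC_z)$.

Similarly choose $c'\in\supp f$ with $\kappa(c')$ maximal, so that $\kappa(c')\geq0$. By \ref{traces}(ii) and \eqref{eq:f}, there is $u\in c'$ with $\Hom_{kG}(Q_u,M)\neq0$. Then \ref{amplitude}(i) gives $c'^*\geq c$. Therefore
\[
0\geq-\kappa(c')=\kappa(c'^*)\geq\kappa(c)\geq0 .
\]
Since $\kappa$ is strictly increasing, this forces $c'^*=c$, that is, $uw_0\in c$.

Put $a=a(c)$. We can now apply \ref{amplitude}(ii) with the element $u$. For every $w\in c$, it shows that $M$ occurs in $\h^i(\ch\IC_w)$ only if $-a\leq i\leq a$. Together with \eqref{eq:uct}, this gives
\begin{equation}\label{eq:narrow}
w\in c\ \text{ and }\ t^i(\cE_w)\neq0\ \Longrightarrow\ -a+1\leq i\leq a .
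\end{equation}

\bigskip
\noindent$\bullet$ \textbf{Step III. The Lefschetz operator.}
\smallskip

Let $x,y\in c$ and $\eta\in\h^{2a}_\bG(\cB,\cO)$ be given by (L2) for the element $z$. The identity of $\cE_z[a]$ factors through $\eta_{\mathrm{mid}}$, and $t^\bullet(\cE_z)\neq0$. Since $t^\bullet$ is a functor, $\eta_{\mathrm{mid}}$ acts non-trivially on $t^\bullet(\cE_x*\cE_y)$. By \ref{rotation}, the cup product with $\eta$ is non-zero on $t^\bullet(\cE_y*\cE_{\phi(x)})$.

The complex $\cE_y*\cE_{\phi(x)}$ is a direct sum of shifts of complexes $\cE_w$ with $w\geq c$. The cup product is natural, so it respects this decomposition. Hence there are $w\geq c$ and $i\in\Z$ such that
\[
\eta:t^i(\cE_w)\longrightarrow t^{i+2a}(\cE_w)
\]
is non-zero. By \eqref{eq:apex} we have $w\in c$. By \eqref{eq:narrow} we then have $i\geq-a+1$ and $i+2a\leq a$. This is impossible, and \ref{main} is proved. \qed

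\subsection{The case of $\Gl_n(q)$}

\begin{thm}\label{gl}
Let $G=\Gl_n(q)$ and let $\ell\neq p$ be arbitrary. For every parity complex $A$ over $\Z_\ell$, the complex $\ch(A)$ is a direct sum of shifts of direct summands of the modules $\Z_\ell[G/\bP_J^F]$, $J\subseteq S$.
\end{thm}

\begin{proof}
The category $D^b(\Z_\ell G\text{-}\mathsf{mod})$ has the Krull--Schmidt property. Let $D$ be an indecomposable object which is not a shift of a summand of one of these permutation modules. Let $\tau(A)=\sum_i n_iv^i$, where $n_i$ is the multiplicity of $D[-i]$ as a direct summand of $\ch(A)$. By \ref{rotation}, $\tau$ defines a trace on $\cH$. We must show that $\tau=0$.

Let $w_J$ be the longest element of $W_J$. Its Schubert variety $\bP_J/\bB$ is smooth, so $\cE_{w_J}$ is a shifted constant sheaf and has class $b_{w_J}$. Up to a shift, $\ch(\cE_{w_J})$ is induced from the complex of $\bP_J^F$-modules $\RG(\bP_J/\bB,\Z_\ell)$. The cohomology of $\bP_J/\bB$ has a basis of monomials in the Chern classes of equivariant line bundles. So this complex is a direct sum of shifts of the trivial module. It follows that $\tau(b_{w_J})=0$.

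If $J$ corresponds to the partition $\mu$, then $\chi_\lambda(b_{w_J})$ is the Kostka number $K_{\lambda\mu}$ multiplied by a non-zero polynomial which depends only on $\mu$. The Kostka matrix is invertible, hence $\tau=0$.
\end{proof}

\section{Cohomology complex of the open varieties}

In this section $G$ and $\ell\neq p$ are arbitrary. We fix a word $\bw=(s_1,\dots,s_r)$ which is a concatenation of $m$ words, each containing every element of $S$.

\subsection{A stable range}

The first lemma is the analogue of an exactness property known for character sheaves \cite{BFO}. It is closely related to \ref{tilting}(i).

\begin{lemma}\label{artin}
The functor $A\mapsto\ch(\nabla_{w_0}*A)$ sends ${}^p\cD(k)^{\leq0}$ to complexes with cohomology in degrees $\leq0$.
\end{lemma}

\begin{proof}
By duality, it is enough to show that $\ch(\Delta_{w_0}*A)$ lies in degrees $\geq0$ when $A$ is perverse. This complex is the compactly supported cohomology of the variety of pairs $(B_0,B_1)$ of opposite Borel subgroups. The coefficients are the pullback of $A[l(w_0)]$ by $(B_0,B_1)\mapsto(B_1,F(B_0))$. This map is a universal homeomorphism onto an open subset of $\cB\times\cB$, so the pullback is a perverse sheaf. The variety is $\bG/\bT$, which is affine. We conclude by Artin's vanishing theorem.
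\end{proof}

\begin{prop}\label{gap}
For $i<m$, every composition factor of the $kG$-modules $\h_c^{2r-i}(\X(\bw),k)$ and $\h_c^{2r-i}(\Y_\ell(\bw),k)$ is trivial.
\end{prop}

\begin{proof}
For $s\in S$ put $\Theta_s(A)=A*\Delta_s[1]$. If $l(zs)<l(z)$, then $\IC_z$ is a pullback by $\pi_s$, and $\Theta_s(\IC_z)\simeq\IC_z$. If $l(zs)>l(z)$, then $\IC_z*\IC_s$ is perverse. The exact sequence $0\to\IC_1\to\Delta_s\to\IC_s\to0$ then shows that $\IC_z*\Delta_s$ is perverse, so that $\Theta_s(\IC_z)\in{}^p\cD^{\leq-1}$. In particular $\Theta_s$ is right $t$-exact.

Let $\mathcal{C}_j$ be the closure under extensions of ${}^p\cD^{\leq-j}$ and of all the shifts of $\IC_{w_0}$. Apply successively the functors $\Theta_s$ along a word which contains every element of $S$. The object $\IC_{w_0}$ is unchanged. If $z\neq w_0$, then $\IC_z$ is unchanged until we meet the first $s$ with $l(zs)>l(z)$. From then on it lies in ${}^p\cD^{\leq-1}$. So the composite functor sends $\mathcal{C}_j$ to $\mathcal{C}_{j+1}$. Starting from $\Delta_{w_0}\in\mathcal{C}_0$, we get
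\[
A=\Delta_{w_0}*\Delta_{s_1}*\dots*\Delta_{s_r}[r]\ \in\ \mathcal{C}_m .
\]

By \eqref{eq:ch} we have $\ch(\nabla_{w_0}*A)\simeq\RG_c(\X(\bw),k)[2r]$. The complex $\ch(\nabla_{w_0}*\IC_{w_0})$ is a shift of $\RG(\cB,k)$, and $G$ acts trivially on its cohomology. The statement for $\X(\bw)$ now follows from \ref{artin}.

Finally, the Galois group of $\Y_\ell(\bw)\to\X(\bw)$ is an $\ell$-group. So the direct image of $k$ by this map is a $G$-equivariant iterated extension of constant sheaves. This gives the statement for $\Y_\ell(\bw)$.
\end{proof}

\subsection{The loop space of $BG^\wedge_\ell$}

We use the following theorem of Benson \cite{Be}. Let $P_\bullet$ be a complex of projective $kG$-modules in homological degrees $\geq0$. Assume that $k\otimes_{kG}P_\bullet$ has homology $k$, concentrated in degree $0$. Assume also that every $\h_i(P_\bullet)$ has only trivial composition factors. Such a complex is called a \emph{left squeezed resolution}, and Benson proves that $\h_i(P_\bullet)\simeq\h_i(\Omega(BG^\wedge_\ell),k)$ for all $i$.

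By Poincar\'e duality, the homology of the smooth variety $\Y_\ell(\bw)$ is given by $\h_i(\Y_\ell(\bw),k)=\h_c^{2r-i}(\Y_\ell(\bw),k)$.

\begin{thm}\label{loop}
There is a left squeezed resolution which agrees, in homological degrees $\leq m$, with the minimal complex of projective modules representing $\RG_c(\Y_\ell(\bw),k)[2r]$. In particular,
\[
\h_i(\Y_\ell(\bw),k)\simeq\h_i(\Omega(BG^\wedge_\ell),k)\qquad\text{for }i<m.
\]
\end{thm}

\begin{proof}
By Lang's theorem, the stack $G\backslash\Y(\bw)$ is the quotient of the affine space $\bU\dot s_1\bU\times_\bU\dots\times_\bU\bU\dot s_r\bU$ by $\bU$ acting by $F$-conjugation. So it has the homology of a point, and
\begin{equation}\label{eq:acyclic}
\Lambda\otimes^L_{\Lambda G}\RG_c(\Y_\ell(\bw),\Lambda)[2r]\simeq\Lambda .
\end{equation}
Let $C_\bullet$ be the minimal complex of the statement. It lies in homological degrees $\geq0$. By minimality, $k\otimes_{kG}C_\bullet$ has zero differential. So by \eqref{eq:acyclic} the projective cover of $k$ occurs in $C_\bullet$ exactly once, in degree $0$.

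Put $P_i=C_i$ for $i\leq m$. For $i\geq m$, we construct $P_{i+1}$ inductively. Let $Z_i$ be the kernel of $P_i\to P_{i-1}$. Let $Z_i'$ be the smallest submodule of $Z_i$ such that $Z_i/Z_i'$ has only trivial composition factors. We take for $P_{i+1}$ a projective cover of $Z'_i$. The module $Z'_i$ has no trivial quotient, so $k\otimes_{kG}P_{i+1}=0$.

The homology of $P_\bullet$ has only trivial composition factors, by \ref{gap} in degrees $<m$ and by construction in degrees $\geq m$. So $P_\bullet$ is a left squeezed resolution.
\end{proof}

\begin{cor}\label{torsion}
Assume that $\ell$ divides $|G|$ and that $G$ has no quotient of order $\ell$. Let $j>0$ be minimal such that $\h^j(G,\F_\ell)\neq0$. If $m\geq j$, then $\h^j(\Y_\ell(\bw),\Z_\ell)$ and $\h_c^{2r-j+1}(\Y_\ell(\bw),\Z_\ell)$ have non-zero torsion.
\end{cor}

\begin{proof}
Write $\Y=\Y_\ell(\bw)$. We have $j\geq2$, and $BG^\wedge_\ell$ is simply connected, with the same mod $\ell$ homology as $G$. So the first non-zero reduced mod $\ell$ homology group of its loop space is in degree $j-1$. By \ref{loop} the same is true for $\Y$. In particular $\h^{j-1}(\Y,\cO)$ is torsion-free.

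By \ref{gap}, the reduction of this lattice has only trivial composition factors. So the $\ell'$-elements of $G$ act trivially on the lattice, and they generate $G$. By \eqref{eq:acyclic}, the trivial representation does not occur in $\h^{j-1}(\Y,K)$. Hence $\h^{j-1}(\Y,\cO)=0$. Since $\h^{j-1}(\Y,k)\neq0$, the group $\h^j(\Y,\cO)$ has torsion. The statement with compact support follows by Poincar\'e duality.
\end{proof}

\begin{eg}\label{broue}
Let $G=\Gl_n(q)$, and assume that the order $d$ of $q$ modulo $\ell$ satisfies $2\leq d\leq n$. Then $G$ has no quotient of order $\ell$, and $j=2d-1$ by Quillen \cite{Qu}. Let $\mathbf{c}=(s_1,\dots,s_{n-1})$. By \ref{torsion}, the cohomology of $\Y_\ell(\mathbf{c}^m)$ has torsion whenever $m\geq2d-1$. So does the cohomology of $\Y(\mathbf{c}^m)$, which contains it as a direct summand. We single out two cases.
\begin{itemize}
\item Let $n=dm$ and $\ell>m$. Then $\mathbf{c}^m$ is a $d$-th root of the full twist, and $\Y(\mathbf{c}^m)$ is the variety attached to the principal $\ell$-block in the geometric version of Brou\'e's conjecture \cite{BM}. It has $\ell$-torsion if $m\geq2d-1$. The smallest instance is $\Gl_6(q)$, with $\ell\geq5$ dividing $q+1$.
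\item Let $m=n$, so that $\mathbf{c}^n$ is the full twist. Its torus is split and has order prime to $\ell$, hence $\Y_\ell(\mathbf{c}^n)=\X(\mathbf{c}^n)$. This variety has $\ell$-torsion if $n\geq2d-1$. For $n=3$ and $\ell$ an odd divisor of $q+1$, the cohomology complex is perfect and the Sylow $\ell$-subgroups are cyclic, as in \cite{Gh}, and there is torsion nevertheless.
\end{itemize}
In both cases, the smooth compactification $\Xb(\mathbf{c}^m)$ and all the closed strata of its boundary have torsion-free cohomology, by \ref{gl}.
\end{eg}

\end{document}
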